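\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\B}{\mathscr B}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Prot}{\operatorname{Prot}}

\begin{document}

\title{Efficient Insertion, Deletion and Substitution Correcting Codes with the Redundancy of Hamming-Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary code that protects $n$ bits against $s$ substitutions needs at least $s\log(n/s)$ redundant bits. If it must also correct $t$ insertions and deletions, the best known constructions spend about $2\log n$ bits on each error when $s$ and $t$ are fixed, and $O(\log n)$ bits when they grow. We construct codes with redundancy $(1+o(1))s\log n$ whenever $s=o(n)$ and $t\le s/2^{C(\log\log(n/s))^3}$, where $C$ is an absolute constant. For $s=n^{o(1)}$ this meets the sphere-packing bound asymptotically and is half the Gilbert--Varshamov redundancy. Encoding and decoding are deterministic and take polynomial time, with an exponent independent of $s$ and $t$. More generally, in the same range, every efficiently decodable linear code of redundancy $r$ that corrects slightly more than $s$ substitutions yields such a code of redundancy $(1+o(1))r$. The conversion also applies to constant fractions of errors.
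\end{abstract}

\section{Introduction}

The study of codes for insertions and deletions (\emph{indels}) goes back to Levenshtein \cite{Lev}. For a fixed number $k$ of errors, the optimal redundancy is at least $k\log n-O(1)$ by sphere packing, and at most $2k\log n+O(1)$ by the Gilbert--Varshamov (GV) argument. For binary substitutions alone, BCH codes attain the lower bound and can be decoded efficiently. A basic question is whether this factor of two can still be saved when the channel also loses synchronization.

Smagloy \emph{et al.} \cite{Smagloy} considered one deletion together with $s$ substitutions. They proved a lower bound of $(s+1)\log n-O(1)$ and constructed codes for $s=1$; see also \cite{GGRW,SunGe}. For every fixed $s$, Song, Polyanskii, Cai and He \cite{Song} combined a BCH code with a compressed syndrome and obtained redundancy $(3s+4)\log n+o(\log n)$, with decoding time $O(n^{s+2})$. Only $s\log n$ of these bits belong to the BCH code. The rest are the price of one deletion.

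Recent work has reached and passed the GV bound for a fixed total number $k$ of indels and substitutions. Explicit codes with leading term $2k\log n$ were given in \cite{BWHV,GSY,XC}, and En Gad \cite{EG1,EG2} obtained $(2k-1)\log n$. These algorithms run in polynomial time for fixed $k$. For growing $k$, the best known efficient binary codes are those of Cheng, Jin, Li and Wu \cite{CJLW} and Haeupler \cite{Hae}, with redundancy $O(k\min\{\log n,\log^2(n/k)\})$. Synchronization strings \cite{HS} convert Hamming-metric codes into indel codes, but they add $\Omega(n)$ bits. To our knowledge, no published result, even an existential one, charges a constant smaller than $2$ times $\log n$ for each of many substitutions in the presence of a deletion.

In this paper we show that, when indels are somewhat rarer than substitutions, synchronization costs nothing to first order and can be restored efficiently. Let $n$ be the message length, let $1\le t\le s\le n/4$, and put $\Lambda=\log(n/s)$. We assume that
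\begin{equation}\label{hyp}
s\ge t\cdot2^{C(\log\Lambda)^3}\qquad\text{or}\qquad s\ge Ct^3\log^9n,
\end{equation}
where $C$ is a large absolute constant. Our main result (Theorem~\ref{main}) takes any linear code of redundancy $r$ that corrects $(1+\Lambda^{-\gamma})s$ substitutions, where $\gamma>0$ is an absolute constant. It produces a code that corrects $t$ indels and $s$ substitutions, with redundancy
$$\big(1+O(\Lambda^{-\gamma})\big)\,r.$$
The conversion is deterministic and takes time $n^{O(1)}$. With BCH codes it gives redundancy $(1+o(1))s\log n$, which is asymptotically optimal for $s=n^{o(1)}$. Condition \eqref{hyp} covers polylogarithmic $s$ as well as constant fractions of both kinds of errors. It does not cover fixed $s$.

We recover the alignment by repeatedly halving blocks, as in document exchange \cite{IMS,CJLW,Hae}. Those protocols correct a hash of every damaged block, so each substitution costs them $\Omega(\Lambda)$ bits. We must spend $o(\Lambda)$ bits on each substitution, which is too little to locate it. Two ideas make this possible. The first is a sketch of only about $\sqrt\Lambda$ bits per error, from which the receiver computes a \emph{noisy} copy of the sender's data (Lemma~\ref{lem-sketch}). This copy may be much further from the data than the received word is. However, its noise is fixed by the sender and spread evenly, so the channel cannot concentrate it to imitate a shift. The second idea is to replace hashes by real-valued features that react less and less to a substitution as the blocks grow (Lemma~\ref{lem-feat}). The costs of the levels then form a geometric series.

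Several ingredients are borrowed. Combining a Hamming-metric code with a separate sketch follows \cite{Song}, and masking the message with a small-bias string follows \cite{CJLW}. The features are random-sign projections \cite{AMS}. The sketch uses modular quantization with side information \cite{ZSE}, nearly orthogonal vectors as in deterministic point queries \cite{NNW}, and expanders as in sparse recovery \cite{BGIKS}.

\subsection{Organization}
Section II defines the error model and collects standard tools. Section III gives the construction and derives the main theorem from four lemmas, which are proved in Section IV. Section V discusses what remains open.

\subsection{Notations}
1) We write $[n]=\{1,\ldots,n\}$. Logarithms are to base two. All constants hidden in $O(\cdot)$ are absolute, and ``efficiently'' means deterministically in time $n^{O(1)}$.

2) The Hamming distance is $\dH$, and $\oplus$ is addition modulo two. Inner products $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|_1$ are over the reals.

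3) For real $a$, $\clip(a)$ is the point of $[0,1]$ nearest to $a$.

4) A \emph{window} of a word is an interval of positions, or the substring at those positions.

\section{Insertion, Deletion and Substitution Correcting Codes}

Let $\B_{t,s}(x)$ be the set of words obtainable from the binary word $x$ by at most $t$ indels and at most $s$ substitutions. A map $\mathcal E:\{0,1\}^n\to\{0,1\}^{n'}$ is a \emph{$t$-indel $s$-substitution correcting code} if $u$ is determined by any word in $\B_{t,s}(\mathcal E(u))$. Its redundancy is $n'-n$. Hamming balls of radius $s$ around the codewords are disjoint, so
\begin{equation}\label{sphere}
n'-n\ge\log\binom ns\ge s\Lambda.
\end{equation}
The same bound holds for the redundancy of a code of length $n$ correcting $s$ substitutions.

\begin{rem}\label{rem-intact}
Let $y\in\B_{t,s}(x)$ and fix a sequence of errors that produces $y$. It gives an increasing bijection between the surviving positions of $x$ and the positions of $y$ that were not inserted. At most $s$ corresponding pairs hold different bits. Call a window of either word \emph{intact} if this bijection maps all of it onto a window of the other word. A window that is not intact contains a deleted or inserted position, or has such a position of the other word between the images of two of its consecutive positions. Hence, among pairwise disjoint windows of one word, at most $t$ are not intact.
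\end{rem}

\begin{lem}\label{lem-split}
Let $y\in\B_{t,s}((x,z))$, where $z$ has length at least $t$. Write $y=(y',y'')$, where $y'$ has the length of $x$. Then $y'\in\B_{2t,s}(x)$ and $y''\in\B_{2t,s}(z)$.
\end{lem}
\begin{IEEEproof}
The word $y$ is a word of $\B_{t,s}(x)$ followed by a word of $\B_{t,s}(z)$. Moving the boundary between them by at most $t$ positions adds at most $t$ indels to each.
\end{IEEEproof}

Consider a partition of $[N]\times[D]$ into classes called \emph{buckets}. It is \emph{$(K,\eps)$-expanding} if, for each $W\subseteq[N]$ with $|W|\le K$, the set $W\times[D]$ meets at least $(1-\eps)D|W|$ buckets. This is a lossless expander of left degree $D$ whose right vertices are the buckets. Refining the partition preserves the property. We use three known results.

\begin{lem}\label{lem-known}
\begin{itemize}
\item[(a)] \cite{CJLW,Hae} For $m\ge4k$ there is a binary code with message length $m$ and redundancy $O(k\log^2(m/k))$ that corrects $k$ indels, with deterministic encoding and decoding in time $m^{O(1)}$.
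\item[(b)] \cite{NN} For $0<\beta<1$ there is a map $G$ from seeds of $O(\log(n/\beta))$ bits to $\{0,1\}^n$, computable in polynomial time, such that every nonempty parity of the bits of $G(\omega)$ has bias at most $\beta$ for a uniform seed $\omega$.
\item[(c)] \cite[Theorem 7.3]{CRVW} There is a constant $c_0$ with the following property. Let $K\le N$ and $0<\eps\le1/2$, and let $D$ be a power of two with $\log D\ge c_0\log^3(\log(2N/K)/\eps)$. Then a $(K,\eps)$-expanding partition of $[N]\times[D]$ with at most $\eps^{-c_0}KD$ buckets can be constructed in time $(ND/\eps)^{O(1)}$.
\end{itemize}
\end{lem}
In (c), degrees larger than that of \cite{CRVW} are obtained by repeating the construction with fresh buckets.

Apart from the mask, all our random choices are derandomized by the following form of the method of conditional expectations \cite{Rag}.

\begin{lem}\label{lem-derand}
Let $\omega_1,\omega_2,\ldots$ be finitely many independent variables, each uniform on a listed finite set. Consider $T$ sums $S=\sum_iX_i(\omega_i)$, each with at most $m$ terms, where the $X_i$ are tabulated functions with rational values in $[0,1]$. For $0<\Delta\le m$, one can find in polynomial time an outcome for which at most $4Te^{-2\Delta^2/m}$ of the sums satisfy $|S-\E S|\ge\Delta$.
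\end{lem}
\begin{IEEEproof}
Put $\lambda=4\Delta/m$ and $\Phi=\sum_S(e^{\lambda(S-\E S)}+e^{-\lambda(S-\E S)})$. Hoeffding's lemma gives $\E\Phi\le2Te^{2\Delta^2/m}$. The conditional expectation of each exponential is a product over the variables, so it can be computed to polynomially many digits. Fix the variables in turn, each time minimizing the conditional expectation of $\Phi$. Allowing a factor of two for rounding, we end with $\Phi\le4Te^{2\Delta^2/m}$. Each sum with $|S-\E S|\ge\Delta$ contributes at least $e^{4\Delta^2/m}$.
\end{IEEEproof}

\section{Construction of $t$-Indel $s$-Substitution Correcting Codes}

Assume \eqref{hyp}. Since $C$ is large, so are $s$ and $n$. We take $n$ to be a power of two; this restriction is removed in the proof of Theorem~\ref{main}. Fix $\delta\in[1/\Lambda,1]$, and let $H$ be a parity check matrix of a linear code of length $n$ that corrects $(1+\delta)s$ substitutions. The encoding function is
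\begin{equation}\label{enc}
\mathcal E(u)=\Big(x,\ \Prot\big(\omega,\,g(x),\,Hx\big)\Big),\qquad x=u\oplus G(\omega).
\end{equation}
Here $\Prot$ is the code of Lemma~\ref{lem-known}(a) with $k=4s$, whose input is padded to at least $16s$ bits. The seed $\omega$ and the sketch $g(x)$ will be computed efficiently from $u$ and will satisfy two conditions.
\begin{itemize}
\item[(C1)] Their lengths depend only on the parameters, and their total length is $O(\delta^{-c}s\sqrt\Lambda\log\Lambda)$ for an absolute constant $c\ge1$.
\item[(C2)] From $g(x)$ and any $y\in\B_{t,s}(x)$, one can efficiently compute $\hat x\in\{0,1\}^n$ with $\dH(\hat x,x)\le(1+\delta)s$.
\end{itemize}
The decoder first recovers the protected part. It then uses (C2) to remove the indels, and uses $Hx$ to correct the substitutions.

We now fix the parameters of $g$. Let
$$\rho=n/s,\qquad\kappa=2^{-14},\qquad L=2^{30}\log n,$$
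and let $\eps$ be the largest power of two not exceeding $2^{-24}\delta$. Thus $1/\eps=O(\Lambda)$. Let $D$ be a power of two such that
\begin{equation}\label{Dcond}
D\ge4\Lambda/\eps^3\qquad\text{and}\qquad tD\Lambda^2\le s.
\end{equation}
Put $J=\min\{\log(n/D),\lceil2\Lambda\rceil\}$. For each \emph{level} $0\le j\le J$, put
$$\ell_j=2^jD,\qquad N_j=n/\ell_j,\qquad\sigma_j=2^{-j/2}s/D,\qquad K_j=\lceil6(t+\sigma_j)/\kappa\rceil.$$
At level $j$ we cut $x$ into $N_j$ consecutive \emph{blocks} of length $\ell_j$. The number $K_j$ will bound the number of misaligned blocks. The definitions and \eqref{Dcond} give
\begin{equation}\label{facts}
N_J\le K_J,\qquad N_j\le\rho\sigma_j\le\rho K_j,\qquad\ell_j\le2\rho^2D,\qquad K_jD\le13s/\kappa,\qquad\sum_jK_jD=O(s).
\end{equation}

\begin{lem}\label{lem-exp}
One can choose $D$ satisfying \eqref{Dcond} so that, for every $j$, a $(K_j,\eps)$-expanding partition of $[N_j]\times[D]$ with at most $\eps^{-O(1)}K_jD$ buckets can be constructed efficiently.
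\end{lem}

Fix this $D$. At a given level $j$, let $x^{(b)}$ be block $b$, and let $x[p]$ be the window of $x$ of length $\ell_j$ starting at $p$. A \emph{misplacement} is a sequence of pairs $(b_1,p_1),(b_2,p_2),\ldots$ of a block index and a window position, such that
$$b_i<b_{i+1},\qquad p_i+\ell_j\le p_{i+1},\qquad p_i\ne(b_i-1)\ell_j+1.$$
So it sends some blocks, in order, to disjoint windows, and no block to its own place. The next lemma gives features that react strongly to misplacements and weakly to substitutions.

\begin{lem}\label{lem-feat}
From $u$ one can efficiently compute a seed $\omega$ and maps $F_{j,b}:\{0,1\}^{\ell_j}\to[0,1]^D$, for $0\le j<J$ and $b\in[N_j]$, with the following properties. Here $x=u\oplus G(\omega)$.
\begin{itemize}
\item[(a)] The seed and all the maps have a description of $O(s)$ bits, from which the maps can be evaluated efficiently.
\item[(b)] $\|F_{j,b}(z)-F_{j,b}(z')\|_1\le2^{-j/2}\dH(z,z')$ for all $z,z'$.
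\item[(c)] Every misplacement $P$ at level $j$ satisfies
$$\sum_{(b,p)\in P}\big\|F_{j,b}(x[p])-F_{j,b}(x^{(b)})\big\|_1\ge\kappa D\,(|P|-3\sigma_j).$$
\end{itemize}
\end{lem}

The following lemma is the main tool. For an array $v\in[0,1]^{N\times D}$, let $v_b$ denote row $b$. All entries are rationals with $O(\log n)$ bits.

\begin{lem}\label{lem-sketch}
Let $N=N_j$ and $K=K_j$. From $v\in[0,1]^{N\times D}$ one can efficiently compute a string $f_j(v)$ of $\eps^{-O(1)}KD\sqrt\Lambda\log\Lambda$ bits with the following property. Given $f_j(v)$ and any $v'$ with $\|v'-v\|_1\le3KD$, one can efficiently compute $\hat v\in[0,1]^{N\times D}$ such that
\begin{equation}\label{flat}
\sum_{b\in W}\|\hat v_b-v_b\|_1\le8\eps D\,(|W|+K)\qquad\text{for every }W\subseteq[N].
\end{equation}
\end{lem}

The total error allowed by \eqref{flat} can far exceed that of $v'$. Its use is that no set of about $K$ rows carries much of it.

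Let $v^{(j)}$ be the array with rows $F_{j,b}(x^{(b)})$, $b\in[N_j]$. We define $g(x)$ to be the description of the maps $F_{j,b}$, followed by $f_0(v^{(0)}),\ldots,f_{J-1}(v^{(J-1)})$, with every field padded to a fixed length. Condition (C1) follows from Lemmas~\ref{lem-feat}(a) and \ref{lem-sketch} and the last bound in \eqref{facts}.

\begin{lem}\label{lem-align}
The sketch $g$ satisfies (C2).
\end{lem}

We can now prove the main result.

\begin{thm}\label{main}
There are absolute constants $C,\gamma>0$ with the following property. Let $n,s,t$ be integers with $1\le t\le s\le n/4$ that satisfy \eqref{hyp}, where $\Lambda=\log(n/s)$. Let $\mathscr C_0$ be a binary linear code of length $n$ and redundancy $r$, given by a parity check matrix, that corrects $\lfloor(1+\Lambda^{-\gamma})s\rfloor$ substitutions. Then there is a $t$-indel $s$-substitution correcting code with message length $n$ and redundancy at most
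$$\big(1+O(\Lambda^{-\gamma})\big)\,r.$$
Its construction, encoding and decoding are deterministic and take time $n^{O(1)}$, apart from one call to a decoder of $\mathscr C_0$.
\end{thm}
\begin{IEEEproof}
Take $\gamma=1/(4c+4)$, with $c$ as in (C1), and $\delta=\Lambda^{-\gamma}$. Extend the message by zeros to a length $\bar n<2n$ that is a power of two. Apply the construction of $\omega$ and $g$ with parameters $(\bar n,s,2t)$. This is permitted after enlarging $C$, and it increases $\Lambda$ by less than one. Let $\bar x$ be the masked word and $x$ its first $n$ bits. The codeword is \eqref{enc} with $g(\bar x)$ in place of $g(x)$.

The decoder splits the received word as in Lemma~\ref{lem-split}. A substitution can be simulated by two indels, so the second part has suffered at most $2t+2s\le4s$ indels. It therefore yields $\omega$, $g(\bar x)$ and $Hx$. The last $\bar n-n$ bits of $\bar x$ are those of $G(\omega)$, and appending them to the first part gives a word of $\B_{2t,s}(\bar x)$. Applying (C2) and keeping the first $n$ bits gives $\hat x$ with $\dH(\hat x,x)\le(1+\delta)s$. The decoder finds any $z$ with $Hz=Hx$ and decodes $\hat x\oplus z$ to $x\oplus z\in\mathscr C_0$. This gives $x$, and removing the mask gives the message.

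Since $(c+1)\gamma=1/4$, the length in (C1) is $O(s\Lambda^{1-\gamma})$. Also $r\ge s\Lambda$ by \eqref{sphere}. Hence the input of $\Prot$ has length $(1+O(\Lambda^{-\gamma}))r$. The code $\Prot$ adds $O(s\log^2(r/s))$ bits, which is $O(\Lambda^{-\gamma}r)$ because $r/s\ge\Lambda$.
\end{IEEEproof}

A shortened BCH code of length $n$ corrects $s'$ substitutions in polynomial time and has redundancy at most $s'\lceil\log(n+1)\rceil$ \cite{MS}. Together with \eqref{sphere}, this gives the following.

\begin{cor}\label{cor-bch}
Suppose that \eqref{hyp} holds and $s=o(n)$. Then there are $t$-indel $s$-substitution correcting codes with redundancy at most $(1+o(1))s\log n$ and deterministic encoding and decoding in time $n^{O(1)}$. If $s=n^{o(1)}$, this redundancy is optimal up to a factor $1+o(1)$.
\end{cor}

\begin{rem}
The GV redundancy for $s$ substitutions alone is $(2+o(1))s\log(n/s)$. Corollary~\ref{cor-bch} is smaller by a constant factor for all $s\le n^{1/2-\alpha}$ in its range, where $\alpha>0$ is fixed. At the other extreme, let $s=pn$ for a small constant $p$. Theorem~\ref{main} then allows the constant fraction $p\,2^{-C(\log\log(1/p))^3}$ of indels, and the relative increase in redundancy tends to zero with $p$.
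\end{rem}

\section{Proof of Lemmas}

\subsection{Proof of Lemma \ref{lem-exp}}

If $K_j\ge N_j$, the partition into singletons suffices. We consider the other levels.

Suppose the first condition in \eqref{hyp} holds. We have $N_j/K_j\le\rho$ and $1/\eps=O(\Lambda)$. So some $D=2^{O(\log^3\Lambda)}$ satisfies both $D\ge4\Lambda/\eps^3$ and the hypothesis of Lemma~\ref{lem-known}(c) at every level. For large $C$ it also satisfies $tD\Lambda^2\le s$.

Suppose the second condition holds. Let $D$ be the least power of two that is at least $C's^{2/3}\log n$, where $C'$ is a large constant. Then \eqref{Dcond} holds if $C$ is large in terms of $C'$. Fix a level, write $N=N_j$ and $K=K_j$, and let $q$ be a power of two in $[K/\eps,2K/\eps)$. Draw $\pi_1,\ldots,\pi_D:[N]\to[q]$ independently from a pairwise independent family of polynomial size. Two distinct elements of $[N]$ collide under at most $\eps D/K$ of these maps in expectation. By \eqref{facts}, $\eps^2D/K^2\ge\eps^2\kappa^2D^3/(169s^2)\ge2\log n$. Lemma~\ref{lem-derand} with $\Delta=\eps D/K$ therefore finds maps under which every pair collides at most $2\eps D/K$ times. Put $(b,i)$ in the bucket $(i,\pi_i(b))$. There are at most $2KD/\eps$ buckets, and for $|W|\le K$ the set $W\times[D]$ meets at least
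$$D|W|-\binom{|W|}2\frac{2\eps D}K\ge(1-\eps)D|W|$$
of them. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem-feat}}

When $D<L$, a block may be too short to differ from every other window, so we compare several blocks at once. Let $h=\lceil L/D\rceil$. Put $Q=1$ if $h=1$, and $Q=\lceil h\rho\rceil$ otherwise. By \eqref{Dcond}, $D\ge2^{74}\Lambda$. Hence
\begin{equation}\label{hbig}
h>1\quad\Longrightarrow\quad hD\le2L\ \text{ and }\ \rho\le n^{1/10}.
\end{equation}
At each level, divide the blocks into \emph{groups} of $Q$ consecutive blocks, the last group possibly smaller. A \emph{chain} at level $j$ is a misplacement of exactly $h$ pairs whose blocks lie in one group and for which $p_h-p_1\le\rho Q\ell_j$.

\emph{Claim 1}: Each level has at most $n^6$ chains. Every misplacement at level $j$ can be partitioned into chains and at most $3\sigma_j$ further pairs.

\begin{IEEEproof}
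Both statements are clear if $h=1$, so let $h>1$. We have $Q\le2h\rho$, and $\rho Q\ell_j+1\le5h\rho^4D$ by \eqref{facts}. Choose the group, the position $p_1$, the blocks and the other positions, and use $\binom ah\le(ea/h)^h$ and $\rho\ge4$. The number of chains is at most
$$n^2(2e\rho)^h(5e\rho^4D)^h\le n^2\,2^{h(9\Lambda+\log D)}\le n^6.$$
The last step uses $9\Lambda+\log D\le2^{-29}D$ and \eqref{hbig}.

Now split a misplacement according to groups. The ranges of positions $p$ used by different groups are disjoint. So at most $N_j/(\rho Q)$ groups have a range longer than $\rho Q\ell_j$, and these contain at most $N_j/\rho$ pairs. In every other group, all but fewer than $h$ pairs can be arranged in chains. This leaves at most $h\lceil N_j/Q\rceil\le N_j/\rho+h$ more pairs. Finally, $h\le n/(2\rho^3D)\le N_j/\rho\le\sigma_j$ by \eqref{hbig} and \eqref{facts}.
\end{IEEEproof}

\emph{Claim 2}: One can efficiently find a seed $\omega$ of $O(\log n)$ bits such that, for $x=u\oplus G(\omega)$, every chain $P$ at every level $j$ satisfies
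$$\sum_{(b,p)\in P}\dH(x[p],x^{(b)})\ge h\ell_j/4.$$

\begin{IEEEproof}
Let $w=D$ if $h>1$, and otherwise let $w$ be the least power of two that is at least $L$. Then $w$ divides each $\ell_j$, and $L\le hw\le2L$. Take $G$ from Lemma~\ref{lem-known}(b) with $\beta=2^{-hw}$.

Fix a chain and cut each of its blocks and windows into pieces of length $w$. Fix $i\in[\ell_j/w]$ and compare the $i$th piece of each block with the $i$th piece of its window. This gives $hw$ parities $x_a\oplus x_{\psi(a)}$, where the partial map $\psi$ is strictly increasing and has no fixed point. Such a map has no periodic orbit. So the edges $\{a,\psi(a)\}$ form disjoint paths, and the parities are linearly independent. By Fourier inversion, for a uniform seed they take any prescribed values with probability at most $2^{-hw}+\beta=2\cdot2^{-hw}$. By Hoeffding's inequality, fewer than $hw/4$ of them equal one with probability at most $2e^{-L/8}$.

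There are at most $n^8$ choices of the level, the chain and $i$, so some seed avoids all these events. We find it by trying all $n^{O(1)}$ seeds. Summing over $i$ proves the claim.
\end{IEEEproof}

We now define the features. Let $F_{0,b}$ be the identity. For $j\ge1$, put $m=2^j$ and $\lambda=8\cdot2^{\lceil j/2\rceil}$, so that $8\sqrt m\le\lambda\le12\sqrt m$. For each residue $a$ modulo $Q$ and each $i\in[D]$, we shall select $\xi_{a,i}$ from a four-wise independent family of $m^{O(1)}$ vectors in $\{-1,1\}^m$. Cut $z\in\{0,1\}^{\ell_j}$ into $D$ \emph{segments} $z_1,\ldots,z_D$ of length $m$, and set
$$F_{j,b}(z)_i=\clip\Big(\frac12+\frac{\langle\xi_{b\bmod Q,\,i},\,z_i\rangle}{2\lambda}\Big).$$
One substitution changes one coordinate by at most $1/(2\lambda)$, which proves (b). The description takes $O(\log n+QD\Lambda^2)$ bits. This is $O(s)$, by \eqref{Dcond} if $h=1$ and by \eqref{hbig} if $h>1$. This proves (a).

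\emph{Claim 3}: If $z,z'\in\{0,1\}^m$ satisfy $\dH(z,z')\ge m/8$, and $\xi$ is four-wise independent, then
$$\E\Big|\clip\Big(\frac12+\frac{\langle\xi,z\rangle}{2\lambda}\Big)-\clip\Big(\frac12+\frac{\langle\xi,z'\rangle}{2\lambda}\Big)\Big|\ge2^{-10}.$$

\begin{IEEEproof}
Let $X=\langle\xi,z-z'\rangle$. Then $\E X^2=\dH(z,z')$ and $\E X^4\le3(\E X^2)^2$. By the Paley--Zygmund inequality, with probability at least $3/16$ we have $X^2\ge\E X^2/4$, and hence $|X|\ge\sqrt m/6$. By Chebyshev's inequality, each of $|\langle\xi,z\rangle|$ and $|\langle\xi,z'\rangle|$ exceeds $\lambda$ with probability at most $1/64$. So with probability at least $5/32$, no clipping occurs and the difference is at least $1/144$.
\end{IEEEproof}

Draw the $\xi_{a,i}$ of level $j\ge1$ independently. For a chain $P$, let $S_P$ be the sum in (c). It has $hD$ terms in $[0,1]$, one for each compared pair of segments. These depend on distinct $\xi_{a,i}$, since the blocks of $P$ lie in one group. By Claim 2, at least $hD/8$ pairs of segments are at distance at least $m/8$. So $\E S_P\ge2^{-13}hD=2\kappa hD$ by Claim 3.

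Apply Lemma~\ref{lem-derand} with $\Delta=\kappa hD$. Since $4n^6e^{-2\kappa^2hD}\le4n^6e^{-8\log n}<1$, we obtain vectors for which $S_P\ge\kappa hD$ for every chain. At level $0$ the same bound follows directly from Claim 2. Adding these bounds over the partition in Claim 1 proves (c). \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem-sketch}}

Take the partition from Lemma~\ref{lem-exp} and refine it so that each bucket has at most $B=\lceil\rho\rceil$ elements. This adds at most $ND/\rho\le KD$ buckets. We sketch each bucket separately.

Put $k=3/\eps$. Let $R$ be the least power of two that is at least $54\sqrt\Lambda/\eps^3$, and let $d=(R/\eps)^2$. Fix vectors $a_1,\ldots,a_B\in\{-1,1\}^d$ with
\begin{equation}\label{incoh}
|\langle a_i,a_{i'}\rangle|\le\eps^2d/3\qquad(i\ne i').
\end{equation}
To find them, draw the $d$ columns independently from a pairwise independent family in $\{-1,1\}^B$. Apply Lemma~\ref{lem-derand} to the numbers of agreements, with $\Delta=\eps^2d/6$, and note that $4B^2e^{-\eps^4d/18}<1$. These vectors do not depend on $v$.

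Consider one bucket, and write its entries of $v$ as $z_1,z_2,\ldots$. For real $\alpha$, let $\{\alpha\}_R$ be the representative of $\alpha$ modulo $R$ in $[-R/2,R/2)$. Let the \emph{dither} $\theta=(\theta_1,\ldots,\theta_d)$ have pairwise independent coordinates, each uniform on $\{0,\eps,\ldots,R-\eps\}$. It can be generated from a seed of $2\log d$ bits. Define
$$E_l=\Big\{\theta_l+\sum_ia_{i,l}z_i\Big\}_R,\qquad Z=\{l\in[d]:|E_l|\ge R/2-k\},\qquad\nu_i=\frac1d\sum_{l\notin Z}a_{i,l}E_l.$$
Call $\theta$ \emph{admissible} if $|Z|\le6kd/R$. The sketch of the bucket consists of the seed of an admissible dither and the set $Z$. The residues $E_l$ are not sent. The sketch has
$$O\big((kd/R)\log d\big)=O\big(\eps^{-6}\sqrt\Lambda\log\Lambda\big)$$
bits, which gives the stated total length.

\emph{Claim 4}: At least half of the dithers are admissible. For a uniform admissible dither, $\E|\nu_i|\le2\eps$ for each $i$.

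\begin{IEEEproof}
First let $\theta$ be unrestricted. Each $E_l$ is uniform on a grid of spacing $\eps$ on the circle of length $R$. So $\Pr[l\in Z]\le(2k+\eps)/R\le3k/R$, and Markov's inequality gives the first statement.

The grid points in $(-R/2+k,R/2-k)$ have an average of absolute value at most $\eps/2$. Hence the pairwise independent variables $E_l\mathbf 1[l\notin Z]$ have means of absolute value at most $\eps/2$, and variances at most $R^2/4$. Therefore $\E\nu_i^2\le\eps^2/4+R^2/(4d)\le\eps^2$. Conditioning on admissibility at most doubles $\E|\nu_i|$.
\end{IEEEproof}

The receiver holds entries $z'_i=z_i+e_i$ and computes
$$\hat z_i=\clip\Big(z'_i-\frac1d\sum_{l\notin Z}a_{i,l}\Big\{\theta_l+\sum_{i'}a_{i',l}z'_{i'}\Big\}_R\Big).$$
These values, over all buckets, form $\hat v$. Call the bucket \emph{overloaded} if $\sum_i|e_i|>k$.

\emph{Claim 5}: If $\theta$ is admissible and the bucket is not overloaded, then $|\hat z_i-z_i|\le\min\{1,|\nu_i|\}+2\eps$ for each $i$.

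\begin{IEEEproof}
Put $\eta_l=\sum_{i'}a_{i',l}e_{i'}$, so that $|\eta_l|\le k$. For $l\notin Z$ we have $|E_l+\eta_l|<R/2$, so the residue computed by the receiver is exactly $E_l+\eta_l$. Before clipping, the error is therefore
$$e_i-\nu_i-\frac1d\sum_{l\notin Z}a_{i,l}\eta_l=-\nu_i-\sum_{i'\ne i}\frac{\langle a_i,a_{i'}\rangle}d\,e_{i'}+\frac1d\sum_{l\in Z}a_{i,l}\eta_l.$$
By \eqref{incoh}, the middle term has absolute value at most $\eps^2k/3=\eps$. The last has absolute value at most $6k^2/R\le\eps$. Clipping does not increase the error and makes it at most one.
\end{IEEEproof}

The noise $\nu_i$ does not depend on $v'$, so the sender can spread it evenly over the rows. In each row $b$, select one entry from each bucket that the row meets. By expansion, at most $\eps D$ entries of the row are not selected. Let $S_b$ be the sum of $\min\{1,|\nu|\}$ over the selected entries, where $\nu$ is the noise of the entry. If the buckets receive independent uniform admissible dithers, then $\E S_b\le2\eps D$ by Claim 4. Lemma~\ref{lem-derand} with $\Delta=\eps D$ finds admissible dithers for which $S_b\le3\eps D$ in all but
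$$4Ne^{-2\eps^2D}\le4\rho Ke^{-8\Lambda/\eps}\le\eps K$$
rows, by \eqref{Dcond} and \eqref{facts}. The sender uses these dithers. For every $W\subseteq[N]$, the sum of $\min\{1,|\nu|\}$ over $W\times[D]$ is then at most
\begin{equation}\label{noise}
4\eps D|W|+\eps KD.
\end{equation}

It remains to count the entries in overloaded buckets. Since $\|v'-v\|_1\le3KD$, at most $\eps KD$ buckets are overloaded. If $|W'|\le K$, then by expansion at most $\eps KD+\eps D|W'|$ elements of $W'\times[D]$ lie in them. Splitting $W$ into $\lceil|W|/K\rceil$ such sets shows that at most $2\eps D|W|+\eps KD$ elements of $W\times[D]$ lie in overloaded buckets. Each has error at most one. By Claim 5 and \eqref{noise}, the other elements contribute at most $6\eps D|W|+\eps KD$. This proves \eqref{flat}. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem-align}}

An \emph{alignment} at level $j$ assigns windows of $y$ of length $\ell_j$ to some of the blocks, so that the windows are disjoint and appear in the order of the blocks. The decoder starts with the empty alignment at level $J$. For $j=J-1,\ldots,0$ it performs the following steps, where $v=v^{(j)}$ and $F_b=F_{j,b}$.
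\begin{enumerate}
\item Each block $b$ is one half of a parent block at level $j+1$. If the parent was assigned a window, let $v'_b$ be the value of $F_b$ on the corresponding half of that window. Otherwise let $v'_b=0$.
\item Compute $\hat v$ from $v'$ and $f_j(v)$ by Lemma~\ref{lem-sketch}.
\item Give block $b$ the cost $\|F_b(z)-\hat v_b\|_1$ if it is assigned the window $z$, and the cost $D$ if it is unassigned. Find an alignment of least total cost, by dynamic programming over the prefixes of $[N_j]$ and of $y$.
\end{enumerate}
At the end, block $b$ of $\hat x$ is its window at level $0$, or the zero word if it is unassigned. All steps are efficient.

For the analysis, fix the bijection of Remark~\ref{rem-intact}. The \emph{true alignment} assigns to each intact block its image and leaves the other blocks, at most $t$ of them, unassigned. Call a block \emph{correct} if it is intact and the decoder assigns it its image. Let $W_j$ be the set of blocks at level $j$ that are not correct.

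\emph{Claim 6}: $|W_j|\le K_j$ for all $j$, and \eqref{flat} holds at every level $j<J$.

\begin{IEEEproof}
We have $|W_J|\le N_J\le K_J$. Suppose $|W_{j+1}|\le K_{j+1}$. The two halves of a correct parent are compared with their images in Step 1. By Lemma~\ref{lem-feat}(b),
$$\|v'-v\|_1\le2K_{j+1}D+2^{-j/2}s\le3K_jD.$$
So \eqref{flat} holds at level $j$. Write $W=W_j$ and
\begin{equation}\label{Xi}
\Xi=\sum_{b\in W}\|\hat v_b-v_b\|_1\le8\eps D(|W|+K_j).
\end{equation}
Let $\cost(b)$ be the cost of $b$ in the decoder's alignment, and let $s_b$ be the number of surviving positions of block $b$ whose bit was changed.

Blocks outside $W$ have the same cost in the decoder's alignment and in the true one. In the true alignment, an intact block costs at most $2^{-j/2}s_b+\|\hat v_b-v_b\|_1$. Minimality therefore gives
\begin{equation}\label{upper}
\sum_{b\in W}\cost(b)\le tD+2^{-j/2}\sum_{b\in W}s_b+\Xi.
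\end{equation}

For a lower bound, we divide $W$ into three parts. The unassigned blocks cost $D\ge\kappa D$ each. At most $t$ blocks are assigned a window of $y$ that is not intact. Each remaining block $b$ is assigned the image of a window $x[p]$ at a position other than its own, and these pairs $(b,p)$ form a misplacement. Their windows are disjoint, so they contain at most $s$ substitutions in total. By Lemma~\ref{lem-feat}(b), (c) and the triangle inequality,
\begin{equation}\label{lower}
\sum_{b\in W}\cost(b)\ge\kappa D(|W|-t-3\sigma_j)-\sigma_jD-\Xi.
\end{equation}
Combining \eqref{Xi}, \eqref{upper} and \eqref{lower} gives
$$\kappa|W|\le3(t+\sigma_j)+16\eps(|W|+K_j)\le\frac\kappa2K_j+\frac\kappa4(|W|+K_j).$$
Hence $|W|\le K_j$.
\end{IEEEproof}

At level $0$ the features are the bits themselves. So every block, assigned or not, satisfies
$$\dH(\hat x^{(b)},x^{(b)})\le\cost(b)+\|\hat v_b-v_b\|_1.$$
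We use this for $b\in W_0$. For a correct block the distance is exactly $s_b$. By \eqref{upper}, \eqref{Xi}, Claim 6 and \eqref{facts},
$$\dH(\hat x,x)\le\sum_{b\notin W_0}s_b+\sum_{b\in W_0}s_b+tD+2\Xi\le s+tD+32\eps K_0D\le s+tD+\frac{416\,\eps}\kappa s.$$
Here $tD\le s/\Lambda^2\le\delta s/2$ by \eqref{Dcond}, and $416\eps/\kappa\le\delta/2$ by the choice of $\eps$. This proves (C2). \hfill$\blacksquare$

\section{Conclusions and Discussions}

We showed that a sketch much shorter than the sphere-packing bound turns $t$ indels and $s$ substitutions into barely more than $s$ substitutions, whenever \eqref{hyp} holds and $n/s$ is large. In this range, efficient codes for the mixed channel are asymptotically as good as efficient linear codes for the Hamming metric with a slightly larger radius. Any future improvement of the latter carries over. For $s=n^{o(1)}$, BCH codes already give the optimal leading term $s\log n$.

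\subsection{Limitations and Open Problems}

The running time has an absolute exponent, but that exponent and the constant $C$ are very large, and we have not optimized them. The message appears in the codeword only after masking, so the codes are not systematic in the strict sense.

The factor $2^{C(\log\Lambda)^3}$ in \eqref{hyp} comes only from the degree of the expanders in Lemma~\ref{lem-known}(c). Explicit expanders of degree $(\Lambda/\eps)^{O(1)}$, with the same bound on the number of buckets, would reduce it to $\Lambda^{O(1)}$ with no other change to the proof. Our method does not determine the optimal redundancy for fixed $s$ and $t$, or for $t$ comparable to $s$. In particular, Levenshtein's problem for deletions alone is not settled here.

\begin{thebibliography}{99}
\bibitem{Lev} V. I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol. 10, 1966.
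\bibitem{Smagloy} I. Smagloy, L. Welter, A. Wachter-Zeh, and E. Yaakobi, ``Single-deletion single-substitution correcting codes,'' in \emph{Proc. ISIT}, 2020; arXiv:2005.09352.
\bibitem{GGRW} R. Gabrys, V. Guruswami, J. Ribeiro, and K. Wu, ``Beyond single-deletion correcting codes: Substitutions and transpositions,'' arXiv:2112.09971.
\bibitem{SunGe} Y. Sun and G. Ge, ``Binary codes for correcting two edits,'' arXiv:2403.11766.
\bibitem{Song} W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic single-deletion multiple-substitution correcting codes,'' arXiv:2006.11516.
\bibitem{BWHV} Q. D. Bui, S. Wang, M. Hagiwara, and V. K. Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' arXiv:2610.15631.
\bibitem{GSY} R. Gabrys, S. Singhvi, and E. Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023.
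\bibitem{XC} H. Xie and Z. Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835.
\bibitem{EG1} E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493.
\bibitem{EG2} E. En Gad, ``Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$,'' arXiv:2612.29627.
\bibitem{CJLW} K. Cheng, Z. Jin, X. Li, and K. Wu, ``Deterministic document exchange protocols, and almost optimal binary codes for edit errors,'' in \emph{Proc. FOCS}, 2018; arXiv:1804.05776.
\bibitem{Hae} B. Haeupler, ``Optimal document exchange and new codes for insertions and deletions,'' in \emph{Proc. FOCS}, 2019; arXiv:1804.03604.
\bibitem{HS} B. Haeupler and A. Shahrasbi, ``Synchronization strings and codes for insertions and deletions: A survey,'' arXiv:2101.00711.
\bibitem{IMS} U. Irmak, S. Mihaylov, and T. Suel, ``Improved single-round protocols for remote file synchronization,'' in \emph{Proc. INFOCOM}, 2005.
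\bibitem{AMS} N. Alon, Y. Matias, and M. Szegedy, ``The space complexity of approximating the frequency moments,'' \emph{J. Comput. Syst. Sci.}, vol. 58, 1999.
\bibitem{ZSE} R. Zamir, S. Shamai, and U. Erez, ``Nested linear/lattice codes for structured multiterminal binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{NNW} J. Nelson, H. L. Nguyen, and D. P. Woodruff, ``On deterministic sketching and streaming for sparse recovery and norm estimation,'' \emph{Linear Algebra Appl.}, vol. 441, 2014.
\bibitem{BGIKS} R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff, and M. J. Strauss, ``Combining geometry and combinatorics: A unified approach to sparse signal recovery,'' arXiv:0804.4666.
\bibitem{NN} J. Naor and M. Naor, ``Small-bias probability spaces: Efficient constructions and applications,'' \emph{SIAM J. Comput.}, vol. 22, 1993.
\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan, and A. Wigderson, ``Randomness conductors and constant-degree lossless expanders,'' in \emph{Proc. STOC}, 2002, pp. 659--668.
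\bibitem{Rag} P. Raghavan, ``Probabilistic construction of deterministic algorithms: Approximating packing integer programs,'' \emph{J. Comput. Syst. Sci.}, vol. 37, 1988.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\end{thebibliography}

\end{document}
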